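\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[The sharp threshold for mv-strong uniqueness]{The sharp regularity threshold for measure-valued--strong uniqueness in general conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dissipative measure-valued solutions of a system of conservation laws with a convex entropy agree with the Lipschitz solution that has the same data. For uniqueness among dissipative weak solutions, Lipschitz continuity is known to be replaceable by a one-sided bound on the gradient together with Besov regularity of order greater than $1/2$. We determine exactly how much regularity must accompany the one-sided bound. Measure-valued--strong uniqueness holds for all such systems in the class $B^\beta_{p,\infty}$ if and only if $\beta>\max\{1/p,\,3-2\sqrt2\}$. In particular the critical H\"older exponent is $3-2\sqrt2\approx0.17$, and uniqueness can fail at this exponent. For bounded entropy solutions of the isentropic Euler system away from vacuum, we show that the one-sided bound suffices without any Besov assumption.
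\end{abstract}
\maketitle

\section{Introduction}

A measure-valued solution is rarely unique, but it may be forced to agree with a regular solution that has the same initial datum. This property, \emph{mv-strong uniqueness}, was found by Brenier, De Lellis and Sz\'ekelyhidi \cite{BDS} for the incompressible Euler equations and for bounded measure-valued solutions of hyperbolic systems. After the work in \cite{DST,CT}, Gwiazda, Kreml and \'Swierczewska-Gwiazda \cite{GKS} proved it for the general system
\begin{equation}\label{system}
\partial_tA(u)+\partial_\alpha F_\alpha(u)=0\qquad\text{in } Q=[0,T)\times\T^d,
\end{equation}
allowing concentrations in all nonlinear terms. In these results the regular solution is Lipschitz continuous.

Formally, the proof uses only a one-sided bound on the gradient of that solution. Feireisl, Ghoshal and Jana \cite{FGJ} exploited this for the isentropic Euler system. Ghoshal, Jana and Koumatos \cite{GJK} did so for \eqref{system}, with uniqueness among dissipative weak solutions. Besides the one-sided bound, both papers require the solution to lie in a Besov space $B^\beta_{p,\infty}$ with $\beta>1/2$ and a suitable $p\ge2$. To our knowledge this is the best result available for general systems.

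The Besov assumption enters only through a commutator estimate, so one may ask whether it can be removed. We show that for general systems it cannot, and that the exact condition is
\[
\beta>\max\{1/p,\ \beta_*\},\qquad \beta_*:=3-2\sqrt2 .
\]
For the isentropic Euler system we remove it; see Section~\ref{s:app}.

\subsection{Hypothesis}
The unknown takes values in $\overline X$, where $X\subset\R^n$ is open and convex, and $\T^d=(\R/2\pi\mathbb Z)^d$. Repeated indices are summed, $\alpha$ over $1,\dots,d$ and $\mu$ over $0,\dots,d$. We set $\partial_0=\partial_t$, $F_0=A$ and $q_0=\eta$.
\begin{enumerate}
\item[(H1)] The maps $F_\mu:\overline X\to\R^n$ belong to $C(\overline X)\cap C^2(X)$, and $\nabla A$ is nonsingular in $X$.
\item[(H2)] There are an entropy $0\le\eta\in C(\overline X)\cap C^2(X)$, fluxes $q_\alpha$, and $G\in C^2(X;\R^n)$ with $\nabla q_\mu=G\cdot\nabla F_\mu$ for all $\mu$.
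\end{enumerate}
For $\xi\in\overline X$ and $\bar\xi\in X$, the relative entropy and relative fluxes are
\begin{align*}
\eta(\xi|\bar\xi)&=\eta(\xi)-\eta(\bar\xi)-G(\bar\xi)\cdot(A(\xi)-A(\bar\xi)),\\
F_\alpha(\xi|\bar\xi)&=F_\alpha(\xi)-F_\alpha(\bar\xi)-\nabla F_\alpha(\bar\xi)\nabla A(\bar\xi)^{-1}(A(\xi)-A(\bar\xi)).
\end{align*}
\begin{enumerate}
\item[(H3)] The matrix $\nabla^2\eta-G\cdot\nabla^2A=\nabla G^T\nabla A$ is positive definite in $X$, and $\eta(\xi|\bar\xi)>0$ for $\xi\neq\bar\xi$.
\item[(H4)] $|F_\mu|\le C(1+\eta)$ on $\overline X$ for all $\mu$.
\end{enumerate}
These assumptions follow \cite{GKS}. The positivity of $\eta(\xi|\bar\xi)$ is used there tacitly, in passing from zero relative entropy to a Dirac mass. It holds if $A$ is injective on $X$ and $A(X)$ is convex. The last hypothesis of \cite{GKS} is not needed for our uniqueness theorem, but all our counterexamples satisfy it:
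\begin{enumerate}
\item[(H5)] $|F_\alpha(\xi|\bar\xi)|\le C_K\,\eta(\xi|\bar\xi)$ for $\xi\in\overline X$ and $\bar\xi$ in any compact set $K\subset X$.
\end{enumerate}

\begin{definition}\label{d:ref}
A \emph{reference solution} is a distributional solution $U\in C([0,T];L^1(\T^d))$ of \eqref{system}, with values in a compact set $K\subset X$, such that for some $0\le b\in L^1(0,T)$
\begin{equation}\label{osc}
\partial_\alpha G(U)\cdot F_\alpha(\xi|\bar\xi)+b(t)\,\eta(\xi|\bar\xi)\ge0\quad\text{in }\mathcal D'((0,T)\times\T^d),\quad\text{for all }\xi\in\overline X,\ \bar\xi\in K .
\end{equation}
\end{definition}

This is the one-sided condition of \cite{GJK}, where it is imposed for all $\bar\xi\in X$. Under (H5), every Lipschitz solution with values in $K$ satisfies it. We measure regularity in space only, and only at positive times. For a compact interval $I\subset(0,T)$ put
\[
\omega_{p,I}(r)=\sup_{y\in\R^d,\ |y|\le r}\|\Delta_yU\|_{L^p(I\times\T^d)},\qquad \Delta_yU(t,x)=U(t,x+y)-U(t,x).
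\]

\subsection{Dissipative measure-valued solutions}
Let $\nu=(\nu_{t,x})$ be a Young measure on $\overline X$ with $\langle\nu,\eta\rangle\in L^1(Q)$, and let $m_\eta,m_{F_\mu}$ be Radon measures on $Q$. Write $\bar f=\langle\nu,f\rangle\,dx\,dt+m_f$ for $f=\eta,F_\mu$. The initial datum is a Young measure $\nu_0$ with $E_0:=\int_{\T^d}\langle\nu_0,\eta\rangle\,dx<\infty$.

\begin{definition}\label{d:mv}
We call $(\nu,m_{F_\mu},m_\eta)$ a \emph{dissipative measure-valued solution} with datum $\nu_0$ if the following hold.
\begin{enumerate}
\item[(i)] For all $\varphi\in C_c^\infty(Q;\R^n)$ and $0\le\zeta\in C_c^\infty([0,T))$,
\begin{equation}\label{mv}
\int_Q\partial_\mu\varphi\cdot d\bar F_\mu+\int_{\T^d}\varphi(0)\cdot\langle\nu_0,A\rangle\,dx=0,\qquad
\int_Q\zeta'\,d\bar\eta+\zeta(0)E_0\ge0 .
\end{equation}
\item[(ii)] If $h(z,\xi)=c_0(z)+c(z)\eta(\xi)+a_\mu(z)\cdot F_\mu(\xi)$ has coefficients in $C_c(Q)$ and is nonnegative on $Q\times\overline X$, then $\int_Qc\,dm_\eta+\int_Qa_\mu\cdot dm_{F_\mu}\ge0$.
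\end{enumerate}
\end{definition}

Condition (ii) is void in the absence of concentrations. It also holds for the solutions of \cite{GKS}, which are generated by a sequence $u^k$ of approximate solutions. Indeed, $\nu$ is then the Young measure of $u^k$ and $f(u^k)\overset{*}{\rightharpoonup}\bar f$, so (ii) is the inequality $\lim\int h(z,u^k)\,dz\ge\int\langle\nu,h\rangle\,dz$. By (ii) and (H4),
\begin{equation}\label{dom}
m_\eta\ge0,\qquad |m_{F_\mu}|\le Cm_\eta .
\end{equation}

\begin{theorem}\label{t:main}
Assume \textup{(H1)--(H4)}. Let $U$ be a reference solution that satisfies one of the following, for every compact $I\subset(0,T)$:
\begin{enumerate}
\item[(R1)] $\omega_{p,I}(r)\le C_Ir^\beta$, where $1\le p\le\infty$ and $\beta>\max\{1/p,\,3-2\sqrt2\}$ are fixed;
\item[(R2)] $\omega_{2,I}(r)^2=o(r)$ as $r\to0$.
\end{enumerate}
Then every dissipative measure-valued solution satisfies, for a.e.\ $t$,
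\begin{equation}\label{stab}
\int_{\T^d}\langle\nu_{t,x},\eta(\cdot|U(t,x))\rangle\,dx\le e^{\int_0^tb}\int_{\T^d}\langle\nu_{0,x},\eta(\cdot|U(0,x))\rangle\,dx .
\end{equation}
If $\nu_0=\delta_{U(0)}$, then $\nu=\delta_U$ a.e.\ and $m_A=m_{F_\alpha}=m_\eta=0$.
\end{theorem}

The range in (R1) cannot be enlarged, even if $U$ is required to satisfy the entropy inequality.

\begin{theorem}\label{t:sharp}
There are smooth systems with $X=\R^n$, satisfying \textup{(H1)--(H5)}, with the following properties.
\begin{enumerate}
\item[(i)] For $n=3$ and $d=2$, there is a stationary reference solution $U\in C^{3-2\sqrt2}(\T^2)$ with $b=0$ and $\partial_\mu q_\mu(U)=0$, and there is a dissipative measure-valued solution $\nu\ne\delta_U$ with datum $\delta_U$. Moreover, $\nu$ is supported in a fixed compact set, has no concentrations, and satisfies $\partial_\mu\langle\nu,q_\mu\rangle=0$.
\item[(ii)] For $n=3$ and $d=7$, the same holds with $\nu=\delta_u$, where $u$ is a bounded weak solution.
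\item[(iii)] For $n=2$, $d=1$ and small $T$, there are two different reference solutions in $L^\infty(0,T;BV)$ with the same datum, both satisfying $\partial_\mu q_\mu(U)\le0$.
\end{enumerate}
Hence Theorem~\ref{t:main} fails for every pair $(\beta,p)$ with $0<\beta\le\max\{1/p,\,3-2\sqrt2\}$.
\end{theorem}

The last assertion follows because bounded $BV$ functions satisfy $\omega_{p,I}(r)\le Cr^{1/p}$.

The main step towards Theorem~\ref{t:main} is an entropy inequality in which the solution occupies the \emph{second} argument of the relative entropy. Put $\psi_\mu=G\cdot F_\mu-q_\mu$, so that $\eta(\xi|U)=\eta(\xi)-G(U)\cdot A(\xi)+\psi_0(U)$.

\begin{proposition}\label{p:key}
Assume \textup{(H1)--(H3)}, let $U$ be a reference solution, and put $V=G(U)$.
\begin{enumerate}
\item[(i)] If \textup{(R1)} or \textup{(R2)} holds, then in $\mathcal D'((0,T)\times\T^d)$ we have $\partial_\mu q_\mu(U)=0$ and
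\begin{equation}\label{dual}
\partial_\mu\big(\psi_\mu(U)-V\cdot F_\mu(\xi)\big)\le b(t)\,\eta(\xi|U)\qquad\text{for every }\xi\in\overline X .
\end{equation}
\item[(ii)] Suppose only that $\omega_{2,I}(r)^2\le C_Ir$ for all $I$. Let $\xi_0\in K$ and $L_\alpha=\nabla F_\alpha(\xi_0)\nabla A(\xi_0)^{-1}$. Then $\partial_tV+L_\alpha^T\partial_\alpha V$ is a Radon measure on $(0,T)\times\T^d$.
\end{enumerate}
\end{proposition}

\subsection{Historical perspective}
The relative entropy method is due to Dafermos \cite{Daf} and DiPerna \cite{DiP79}. Measure-valued solutions were introduced in \cite{DiP85}, and those with concentrations in \cite{DM}. One-sided bounds account for the uniqueness of rarefaction waves in several dimensions \cite{CC,FK}. For the complete Euler system, Ghoshal and Jana \cite{GJ} proved uniqueness under a one-sided bound for $\beta>1/2$, and for $\beta>1/3$ when both solutions have that regularity.

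The exponent $1/2$ in \cite{FGJ,GJK} comes from the commutator estimate of Constantin, E and Titi \cite{CET}. Entropy conservation for general systems is known above $1/3$ \cite{GMS}. To go below both exponents we use that \eqref{osc} makes one part of $\nabla V$ a measure. By the symmetry of the system, the commutator involves only this part and one further combination of derivatives, and that combination is in turn controlled by the commutator. This gives a self-improving estimate, which can be iterated to the end precisely when $1/p>3-2\sqrt2$.

The use of \eqref{dual} in Section~\ref{s:rel} is a form of Kruzhkov's doubling of variables \cite{Kr}. The proof of Theorem~\ref{t:sharp}(i) is an iteration in the manner of Nash \cite{Nash} and De Lellis and Sz\'ekelyhidi \cite{DS13}. Part (ii) uses the Baire category method of \cite{DS09}. The functional in Section~\ref{s:app} is of interaction Morawetz type \cite{CKSTT}; related identities yield Besov estimates for conservation laws in \cite{GP}.

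\section{Applications}\label{s:app}

Theorem~\ref{t:sharp} concerns the class of all systems, and a particular system may do better. We show this for the compressible Euler system
\begin{equation}\label{euler}
\partial_t\vr+\Div(\vr v)=0,\qquad\partial_t(\vr v)+\Div(\vr v\otimes v)+\nabla\vr^\gamma=0,\qquad\gamma>1 .
\end{equation}
As in \cite{GKS}, take $u=(\vr,\sqrt\vr\,v)$ and $X=(0,\infty)\times\R^d$. With $P(\vr)=\vr^\gamma/(\gamma-1)$ we have $\eta=\frac12\vr|v|^2+P(\vr)$ and $G=(P'(\vr)-\frac12|v|^2,v)$.

For $\xi=(\xi_1,\xi_2)$ and $\bar\xi=(\bar\vr,\sqrt{\bar\vr}\,\bar v)$, put $w=\xi_2-\sqrt{\xi_1}\,\bar v$ and $\Pi=P(\xi_1)-P(\bar\vr)-P'(\bar\vr)(\xi_1-\bar\vr)$. Then
\[
\eta(\xi|\bar\xi)=\tfrac12|w|^2+\Pi,\qquad F(\xi|\bar\xi)=\big(0,\ w\otimes w+(\gamma-1)\Pi\,\mathrm{Id}\big).
\]
Thus (H1)--(H4) hold. Also, \eqref{osc} holds for all $\bar\xi\in X$ provided that
\begin{equation}\label{osl}
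\tfrac12(\nabla v+\nabla v^T)\ge-D(t)\,\mathrm{Id}\quad\text{in }\mathcal D',\qquad0\le D\in L^1(0,T).
\end{equation}
The next theorem replaces the Besov assumption of \cite{FGJ} by the local energy inequality. Some admissibility condition is needed, since expansion shocks satisfy \eqref{osl}.

\begin{theorem}\label{t:euler}
Let $(\vr,v)\in L^\infty(Q)\cap C([0,T];L^1(\T^d))$ be a weak solution of \eqref{euler} with $\operatorname{ess\,inf}\vr>0$. Assume \eqref{osl}, and assume that $\partial_t\eta+\Div((\eta+\vr^\gamma)v)\le0$ in $\mathcal D'((0,T)\times\T^d)$. Then $U=(\vr,\sqrt\vr\,v)$ satisfies \textup{(R2)}. In particular, it is the only dissipative measure-valued solution with its initial datum.
\end{theorem}

\begin{proof}
Fix $I$, write $\|\cdot\|_2$ for the norm of $L^2(I\times\T^d)$, and let $\Lambda(se)=\|e\cdot\Delta_{se}v\|_2^2$ for $|e|=1$, $s>0$. By \eqref{osl}, $e\cdot\Delta_{se}v\ge-sD(t)$. This function is bounded and has zero mean in $x$. Hence
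\begin{equation}\label{long}
\Lambda(se)\le Cs .
\end{equation}

\emph{Step 1. Longitudinal increments control all increments.}
For $0<2\epsilon<r<1$, let $k(y)=y\,(\max\{|y|,\epsilon\}^{-d}-r^{-d})_+$, extended periodically. This field is odd and Lipschitz, $\nabla k$ is symmetric, and
\[
\Div k=d\,(\epsilon^{-d}1_{B_\epsilon}-r^{-d}1_{B_r}),\qquad
w\cdot\nabla k(y)w\ge r^{-d}1_{B_{r/2}}(y)|w|^2-d\,|y|^{-d-2}1_{B_r}(y)(y\cdot w)^2 .
\]
Put $M(t)=\int\vr v\cdot(k*\vr)\,dx$. By the continuity equation, $k*\vr$ is Lipschitz in $(t,x)$, so it can be used to test the momentum equation. After symmetrization in $x$ and $x'$, with $w=v(x)-v(x')$, we get
\[
M'=\iint\Big(\tfrac12\vr(x)\vr(x')\,w\cdot\nabla k(x-x')w+\Div k(x-x')\,\vr^\gamma(x)\vr(x')\Big)dx\,dx' .
\]
As $\epsilon\to0$, the second term tends to $\frac d2r^{-d}\int_{B_r}\int\Delta_y(\vr^\gamma)\,\Delta_y\vr\,dx\,dy$. Since $k$ has zero mean,
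\[
|M(t)|\le C\int_{B_r}|y|^{1-d}\|\Delta_y\vr(t)\|_{L^1}\,dy=o(r),
\]
uniformly in $t$ and $\epsilon$. We integrate over $I$ and use the upper and lower bounds on $\vr$. This gives
\[
r^{-d}\int_{B_{r/2}}\|\Delta_yU\|_2^2\,dy\le o(r)+C\int_{B_r}|y|^{-d}\Lambda(y)\,dy .
\]
For $|h|\le r/4$, average the inequality $\|\Delta_hU\|_2\le\|\Delta_yU\|_2+\|\Delta_{h-y}U\|_2$ over $y\in B_{r/4}$. We obtain
\begin{equation}\label{mor}
\omega_{2,I}(r/4)^2\le o(r)+C\int_{\mathbb S^{d-1}}\int_0^r\frac{\Lambda(se)}s\,ds\,de .
\end{equation}

\emph{Step 2. $V=(V^0,v)$ has bounded deformation in space-time.}
By \eqref{long} and \eqref{mor}, $\omega_{2,I}(r)^2\le Cr$. Enlarge $K$ so that it contains $\xi_0=(1,0)$. Proposition~\ref{p:key}(ii) then shows that $\partial_tV^0+\gamma\Div v$ and $\partial_tv+\nabla V^0$ are Radon measures. So is $\nabla v+\nabla v^T$, by \eqref{osl}. Thus the symmetric part of $\nabla_{t,x}V$ is a Radon measure, that is, $V\in BD_{\rm loc}$.

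\emph{Step 3. $V$ has no jump points.}
Suppose that the blow-ups of $V$ at a point $(t_0,x_0)$ converge in $L^1_{\rm loc}$ to two different constants, separated by a hyperplane with normal $(N_0,N)$. The limit is a weak solution and satisfies the energy inequality. It satisfies \eqref{osl} with $D=0$, because $\int_{t_0-r}^{t_0+r}D\to0$.

The Rankine--Hugoniot conditions exclude $N=0$, so we normalize $|N|=1$. Let $[\,\cdot\,]$ denote the jump in the direction of the normal. The matrix $[v]\otimes N+N\otimes[v]$ is nonnegative, so $[v]=\kappa N$ with $\kappa\ge0$. Put $\pi=\vr^\gamma$ and $\tau=1/\vr$. The mass flux $j=\vr_\pm(N_0+v_\pm\cdot N)$ satisfies $j[\tau]=\kappa$ and $j\kappa+[\pi]=0$. If $\kappa=0$ there is no jump. Hence $\kappa>0$, $j\neq0$ and $j[\pi]<0$. The energy production at the jump is
\[
j\big[\tfrac12j^2\tau^2+P'(\vr)\big]=j\Big(\int_{\pi_-}^{\pi_+}\pi^{-1/\gamma}\,d\pi-\tfrac12(\tau_++\tau_-)[\pi]\Big).
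\]
Since $\pi^{-1/\gamma}$ is strictly convex, this has the sign of $-j[\pi]$. It is therefore positive, a contradiction.

\emph{Step 4. Conclusion.}
We use the structure theorem of Ambrosio, Coscia and Dal Maso \cite[Theorem 4.5]{ACD}. It states that, for $V\in BD$ and a fixed direction $E$, the restriction of $V\cdot E$ to almost every line parallel to $E$ is of bounded variation and jumps only at jump points of $V$. Take $E=(0,e)$. By Step 3, $e\cdot v$ is continuous on almost every such line. By \eqref{osl}, its variation on unit segments is at most $C(1+D(t))$.

A continuous $BV$ function $f$ of one variable satisfies $\int|f(\cdot+s)-f|^2=o(s)$. Dominated convergence therefore gives $\Lambda(se)=o(s)$ for each $e$. Now \eqref{long} and \eqref{mor} yield (R2).
\end{proof}

\section{Commutator estimates}\label{s:comm}

In this section we prove Proposition~\ref{p:key}. If (R1) holds with $p\le2$, then (R2) holds, because $U$ is bounded. If (R1) holds with $p>2$, we may lower $p$ so that $2<p<1/\beta_*$ and still $\beta p>1$. In the remaining cases we take $p=2$. We write $a=1/p$.

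The symbol $\|\cdot\|_r$ denotes the norm of $L^r(I\times\T^d)$. Each estimate is asserted for every compact $I\subset(0,T)$ and all large indices, with constants depending on $I$. To prove an estimate on $I$, we use the preceding ones on a slightly larger interval.

\subsection{Regularization}
For $\xi,\bar\xi\in X$ we have $\eta(\xi|\bar\xi)+\eta(\bar\xi|\xi)=(G(\xi)-G(\bar\xi))\cdot(A(\xi)-A(\bar\xi))$. Hence, by (H3), $A$ and $G$ are injective. They are $C^2$ diffeomorphisms of $X$ onto open sets, and are bi-Lipschitz on $K$.

Let $A(U)^r$ be the mollification of $A(U)$ in space at scale $r$. Then $\|A(U)^r-A(U)\|_p\le C\omega_{p,I}(r)$, and the equation gives $\|\partial_tA(U)^r\|_p\le C\omega_{p,I}(r)/r$. So time increments obey the same bound as space increments, and
\begin{equation}\label{incr}
\|V(\cdot+y)-V\|_p\le\epsilon_k2^{-ak}\qquad\text{for }y\in\R^{1+d},\ |y|\le2^{2-k}.
\end{equation}
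Here $\sum\epsilon_k<\infty$ under (R1), $\epsilon_k\to0$ under (R2), and $\epsilon_k$ is bounded in the situation of Proposition~\ref{p:key}(ii).

Let $\varphi$ be a smooth probability density supported in the unit ball of $\R^{1+d}$, and let $\varphi_k=2^{k(d+1)}\varphi(2^k\cdot)$. The infinite convolution $\Phi_k=\varphi_k*\varphi_{k+1}*\cdots$ is a smooth probability density supported in $\{|y|\le2^{1-k}\}$, and it is a rescaling of $\Phi_0$. For a distribution $f$ write $f_k=\Phi_k*f$. Then $f_k=\varphi_k*f_{k+1}$. By \eqref{incr}, for $|y|\le2^{-k}$,
\begin{equation}\label{moll}
\|V_k-V\|_p+\|V_k-V_{k+1}(\cdot-y)\|_p+2^{-k}\|\nabla V_{k+1}\|_p\le C\epsilon_k2^{-ak}.
\end{equation}

Choose $c>0$ and $\chi\in C_c^\infty(G(X))$ with $\chi=1$ on the $c$-neighbourhood $\mathcal N$ of $G(K)$. For a function $f$ on $X$, write $\tilde f=\chi\cdot(f\circ G^{-1})$, extended by zero to $\R^n$. Outside the set $\cB_k=\{|V_k-V|\ge c\}$ we have $V_k\in\mathcal N$. By Chebyshev's inequality,
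\begin{equation}\label{bad}
|\cB_k\cap(I\times\T^d)|\le C\epsilon_k^p2^{-k}.
\end{equation}
Our aim is to estimate the residual
\[
R_k:=\partial_\mu\big(\tilde F_\mu(V_k)\big).
\]

\subsection{The structure of the residual}
Fix $\xi_0\in K$, and let $L_\alpha$ be as in Proposition~\ref{p:key}(ii). Put $Z_\alpha=F_\alpha(\cdot|\xi_0)$, so that $F_\alpha=L_\alpha A+Z_\alpha+\text{const}$. Let $\mathcal Z\subset\R^{n\times d}$ be the linear span of the values of $Z=(Z_1,\dots,Z_d)$ on $\overline X$. The derivatives of $Z$ also take values in $\mathcal Z$. Hence $F(\xi|\bar\xi)\in\mathcal Z$ for all $\xi\in\overline X$ and $\bar\xi\in X$. With $\mathbb P$ the orthogonal projection onto $\mathcal Z$, define the distributions
\[
g=\partial_tV+L_\alpha^T\partial_\alpha V,\qquad h=\mathbb P\nabla_xV .
\]
Nonnegative distributions are measures, so \eqref{osc} with $\bar\xi=\xi_0$ shows that $h$ is a Radon measure. Thus $\|h_k\|_1\le C$. Also $|\nabla V_k|\le C2^k$. Interpolating,
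\begin{equation}\label{hk}
\|h_k\|_{1/s}\le C2^{k(1-s)}\qquad(0\le s\le1).
\end{equation}

On $\mathcal N$, (H2) gives $\nabla\tilde\psi_\mu=\tilde F_\mu$, so the matrices $\nabla\tilde F_\mu$ are symmetric there. The matrix $B:=\nabla\tilde F_0$ has a bounded inverse on $\mathcal N$. Transposing $\nabla\tilde F_\alpha=L_\alpha B+\nabla\tilde Z_\alpha$, we find
\[
\nabla\tilde F_\alpha=BL_\alpha^T+(\nabla\tilde Z_\alpha)^T\quad\text{on }\mathcal N .
\]
For $M\in\R^{n\times d}$ and $W\in\R^n$, let $H(W)M$ be the vector with components $\partial_{W_i}\tilde Z(W):M$. Then $H(W)M=H(W)\mathbb PM$, and consequently
\begin{equation}\label{struct}
R_k=B(V_k)g_k+H(V_k)h_k+e_k,\qquad|e_k|\le C2^k1_{\cB_k}.
\end{equation}
The maps $B$ and $H$ are bounded and Lipschitz on $\R^n$. Solving \eqref{struct} for $g_k$ outside $\cB_k$ gives
\begin{equation}\label{gk}
|g_k|\le C\big(|R_k|+|h_k|+2^k1_{\cB_k}\big).
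\end{equation}

\subsection{The self-improving estimate}
Put $T_k=R_k-\varphi_k*R_{k+1}$. Let $\varphi_{j,k}=\varphi_j*\dots*\varphi_{k-1}$ for $k>j$, and $\varphi_{j,j}=\delta_0$. Then $\|\nabla\varphi_{j,k}\|_{L^1}\le C2^j$ for $k>j$. Since $\partial_\mu\tilde F_\mu(V)=0$, we have $\|\varphi_{j,m}*R_m\|_p\le C2^j\|V_m-V\|_p\to0$ as $m\to\infty$. Telescoping therefore gives
\begin{equation}\label{tel}
R_j=\sum_{k\ge j}S_{j,k},\qquad S_{j,k}:=\varphi_{j,k}*T_k .
\end{equation}
For $0\le s\le1$, consider the property
\begin{equation}\tag{$P_s$}
\|g_k\|_{1/s}\le C2^{k(1-s)} .
\end{equation}
Property $(P_0)$ always holds. By interpolation with it, $(P_s)$ implies $(P_{s'})$ for $s'<s$.

\begin{lemma}\label{l:two}
For $k\ge j$,
\begin{equation}\label{first}
\|S_{j,k}\|_{1/(2a)}\le C\epsilon_k2^{j-2ak}.
\end{equation}
If $(P_s)$ holds for some $s\le1-a$, then also
\begin{equation}\label{second}
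\|S_{j,k}\|_{1/(s+a)}\le C\epsilon_k2^{k(1-s-a)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $T_k=\partial_\mu\big(\tilde F_\mu(V_k)-\varphi_k*\tilde F_\mu(V_{k+1})\big)$. As $V_k=\varphi_k*V_{k+1}$, Taylor's formula bounds the expression in parentheses at $z$ by
\[
C\int\varphi_k(y)|V_{k+1}(z-y)-V_k(z)|^2\,dy .
\]
By \eqref{moll}, its $L^{p/2}$ norm is at most $C\epsilon_k2^{-2ak}$. For $k>j$ we move the derivative onto $\varphi_{j,k}$ and obtain \eqref{first}. For $k=j$ we apply \eqref{moll} to
\[
T_j(z)=\int\varphi_j(y)\big[\nabla\tilde F_\mu(V_j(z))-\nabla\tilde F_\mu(V_{j+1}(z-y))\big]\partial_\mu V_{j+1}(z-y)\,dy .
\]

Next, use \eqref{struct} with $g_k=\varphi_k*g_{k+1}$ and $h_k=\varphi_k*h_{k+1}$. This gives
\[
|T_k(z)|\le C\int\varphi_k(y)\,|V_k(z)-V_{k+1}(z-y)|\,(|g_{k+1}|+|h_{k+1}|)(z-y)\,dy+|e_k|(z)+\varphi_k*|e_{k+1}|(z).
\]
By H\"older's inequality, \eqref{moll}, \eqref{hk} and $(P_s)$, the integral has $L^{1/(s+a)}$ norm at most $C\epsilon_k2^{-ak}2^{k(1-s)}$. The last two terms obey the same bound, by Chebyshev's inequality as in \eqref{bad} and because $p(s+a)\ge1$. Convolution with $\varphi_{j,k}$ does not increase the norm, and \eqref{second} follows.
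\end{proof}

\begin{lemma}\label{l:res}
Under \textup{(R1)} or \textup{(R2)}, $\|R_j\|_1\to0$. In the situation of Proposition~\ref{p:key}(ii), $\|R_j\|_1\le C$.
\end{lemma}

\begin{proof}
If $p=2$, then \eqref{tel} and \eqref{first} give $\|R_j\|_1\le C\sup_{k\ge j}\epsilon_k$. This settles (R2) and the last assertion.

Now let $\beta_*<a<1/2$ and $\sum\epsilon_k<\infty$. Suppose that $(P_s)$ holds with $s\le1-a$, and put
\[
\theta=\frac{2a}{1+a-s}\in(0,1].
\]
Then $\theta(1-s-a)=2a(1-\theta)$, and hence $\theta(s+a)+2a(1-\theta)=\theta$. Interpolate \eqref{second} and \eqref{first} with weights $\theta$ and $1-\theta$. The powers of $2^k$ cancel, and summation over $k$ gives
\begin{equation}\label{boot}
\|R_j\|_{1/\theta}\le C2^{j(1-\theta)}\sum_{k\ge j}\epsilon_k .
\end{equation}
By \eqref{gk}, \eqref{hk} and \eqref{bad}, $(P_\theta)$ follows. The gain is
\[
\theta-s=\frac{s^2-(1+a)s+2a}{1+a-s}\ge\frac{6a-1-a^2}8 .
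\]
This is positive because $a$ lies between the roots $3\pm2\sqrt2$ of $a^2-6a+1$. Starting from $(P_0)$, we therefore reach $(P_{1-a})$ in finitely many steps. For $s=1-a$ we have $\theta=1$, and \eqref{boot} is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
In case (ii), Lemma~\ref{l:res}, \eqref{gk}, \eqref{hk} and \eqref{bad} give $\|g_k\|_1\le C$. So $g$ is a Radon measure.

Consider case (i). Outside $\cB_k$ we have $\partial_\mu\tilde q_\mu(V_k)=V_k\cdot R_k$, and on $\cB_k$ the left side is $O(2^k)$. By Lemma~\ref{l:res} and \eqref{bad}, $\partial_\mu\tilde q_\mu(V_k)\to0$ in $L^1_{\rm loc}$. Hence $\partial_\mu q_\mu(U)=0$.

Fix $\xi\in\overline X$. Outside $\cB_k$ put $U_k=G^{-1}(V_k)$. There $\nabla F_\alpha(U_k)\nabla A(U_k)^{-1}=(\nabla\tilde F_\alpha B^{-1})(V_k)$, and both factors on the right are symmetric. Therefore
\begin{align*}
\partial_\mu\big(\tilde\psi_\mu(V_k)-V_k\cdot F_\mu(\xi)\big)&=-\partial_\mu V_k\cdot\big(F_\mu(\xi)-F_\mu(U_k)\big)\\
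&=-h_k:F(\xi|U_k)-(A(\xi)-A(U_k))\cdot B(V_k)^{-1}R_k .
\end{align*}
Mollifying \eqref{osc} gives $-h_k(z):F(\xi|\bar\xi)\le b_k(z)\eta(\xi|\bar\xi)$ for every $z$ and every $\bar\xi\in K$. We choose $\bar\xi=U(z)$. Outside $\cB_k$ we have $|F(\xi|U_k)-F(\xi|U)|\le C_\xi|V_k-V|$. Thus, almost everywhere,
\[
\partial_\mu\big(\tilde\psi_\mu(V_k)-V_k\cdot F_\mu(\xi)\big)\le b_k\,\eta(\xi|U)+C_\xi\big(|R_k|+|h_k||V_k-V|+2^k1_{\cB_k}\big).
\]
By \eqref{hk} and \eqref{moll}, $\|h_k\|_{1/(1-a)}\|V_k-V\|_p\le C\epsilon_k$. So the last three terms tend to zero in $L^1_{\rm loc}$, and \eqref{dual} follows.
\end{proof}

\section{Relative entropy inequality}\label{s:rel}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Taking nonincreasing $\zeta$ in \eqref{mv} shows that the time marginal of $\bar\eta$ is at most $E_0\,dt$. By \eqref{dom} and (H4), $\bar\eta=\bar\eta^t\otimes dt$ and $\bar F_\mu=\bar F_\mu^t\otimes dt$, with slices of uniformly bounded mass. The first identity in \eqref{mv} then gives $\bar A^t\overset{*}{\rightharpoonup}\langle\nu_0,A\rangle\,dx$ as $t\to0$ outside a null set.

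Write $\Psi_\mu=\psi_\mu(U)$. Superscripts $\ep$ and $\tau$ denote convolution with nonnegative mollifiers in $x$ and in $t$, respectively. Let $0\le\zeta\in C_c^\infty(0,T)$, and let $\tau$ be small. By \eqref{dual}, the function
\[
\zeta\Big(b^\tau\eta(\xi)-(bV)^{\ep,\tau}\cdot A(\xi)+(b\Psi_0)^{\ep,\tau}+\partial_\mu V^{\ep,\tau}\cdot F_\mu(\xi)-\partial_\mu\Psi_\mu^{\ep,\tau}\Big)
\]
is nonnegative on $Q\times\overline X$. We integrate it against $\nu$ and add the inequality that Definition~\ref{d:mv}(ii) provides for it. Testing \eqref{mv} with $\zeta V^{\ep,\tau}$ gives
\[
\int_Q\zeta\,\partial_\mu V^{\ep,\tau}\cdot d\bar F_\mu=-\int_Q\zeta'V^{\ep,\tau}\cdot d\bar A .
\]
Using also $\bar\eta^t(\T^d)\le E_0$, we arrive at
\[
0\le E_0\int_0^T\zeta b^\tau dt-\int_Q\big(\zeta(bV)^{\ep,\tau}+\zeta'V^{\ep,\tau}\big)\cdot d\bar A+\int_Q\big(\zeta(b\Psi_0)^{\ep,\tau}+\zeta'\Psi_0^{\ep,\tau}\big)\,dx\,dt .
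\]
For fixed $\ep$, the mollifications in time converge in $L^1_{\rm loc}(0,T;C(\T^d))$. Letting $\tau\to0$ and using $\int\zeta'=0$, we obtain $\int_0^T(b\zeta+\zeta')\mathcal E_\ep\,dt\ge0$, where
\[
\mathcal E_\ep(t)=E_0-\int_{\T^d}V^\ep(t)\cdot d\bar A^t+\int_{\T^d}\Psi_0(t)\,dx .
\]
Thus $\mathcal E_\ep'\le b\,\mathcal E_\ep$ in $\mathcal D'(0,T)$. Since $U\in C([0,T];L^1)$, the function $V^\ep$ is continuous on $[0,T]\times\T^d$. Gronwall's lemma gives, for a.e.\ $t$,
\[
\mathcal E_\ep(t)\le e^{\int_0^tb}\int_{\T^d}\big(\langle\nu_0,\eta\rangle-V^\ep(0)\cdot\langle\nu_0,A\rangle+\Psi_0(0)\big)\,dx .
\]

The function $\eta(\xi)-V^\ep\cdot A(\xi)+\Psi_0^\ep$ is the mollification of $\eta(\xi|U)$, so it is nonnegative. Definition~\ref{d:mv}(ii) gives $m_\eta-V^\ep\cdot m_A\ge0$. Hence
\[
\mathcal E_\ep(t)\ge\int_{\T^d}\big(\langle\nu,\eta\rangle-V^\ep\cdot\langle\nu,A\rangle+\Psi_0\big)(t)\,dx .
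\]
Letting $\ep\to0$ along a sequence, we obtain \eqref{stab} by dominated convergence.

If $\nu_0=\delta_{U(0)}$, then \eqref{stab} and (H3) give $\nu=\delta_U$. By Proposition~\ref{p:key}(i), $\int\eta(U(t))\,dx=E_0$ for all $t$. Since $\bar\eta^t(\T^d)\le E_0$, this forces $m_\eta=0$. Then $m_{F_\mu}=0$ by \eqref{dom}.
\end{proof}

\section{Counterexamples}\label{s:ce}

We prove Theorem~\ref{t:sharp}. All the systems are built from smooth potentials $\psi_\mu$ on $X=\R^n$, by setting
\begin{equation}\label{pot}
F_\mu=\nabla\psi_\mu,\qquad G(u)=u,\qquad q_\mu=u\cdot\nabla\psi_\mu-\psi_\mu .
\end{equation}
In each case $\psi_0(0)=0$, $\frac12\mathrm{Id}\le\nabla^2\psi_0\le C\,\mathrm{Id}$, and every $\psi_\mu$ has bounded third derivatives. Then $\eta(\xi)\ge\frac14|\xi|^2$ and $\eta(\xi|\bar\xi)\ge\frac14|\xi-\bar\xi|^2$, and (H1)--(H5) follow from Taylor's formula.

\subsection{A system in two dimensions}
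Let $u=(v_1,v_2,w)$ and $f(s)=s+s^2$. Choose $\chi_0\in C_c^\infty(\R^2)$ equal to $1$ on $[-1,1]^2$, and put
\begin{gather*}
\Theta(s,w)=\tfrac16s^3+\tfrac12sw^2+\tfrac12\chi_0(s/\epsilon,w/\epsilon)\,s^2w^2,\\
\psi_0=\Theta_s(v_1,w)+\Theta_s(v_2,w),\qquad\psi_1=\Theta_w(v_2,w),\qquad\psi_2=\Theta_w(v_1,w).
\end{gather*}
Then $\nabla^2\psi_0=\operatorname{diag}(1,1,2)+O(\epsilon)$, and we fix $\epsilon$ small. With upper indices denoting components, we have on all of $\R^3$
\[
F_1^1=F_2^2=0,\qquad F_2^1+F_1^2=A^3 .
\]
So for $U=(\nabla\phi,0)$, with any $\phi\in C^1(\T^2)$,
\[
\partial_\alpha U\cdot F_\alpha(\xi|\bar\xi)=\partial_1\partial_2\phi\,\big(F_2^1(\xi|\bar\xi)+F_1^2(\xi|\bar\xi)\big)=0 .
\]
Thus \eqref{osc} holds with $b=0$. On the cube $Y=[-\epsilon,\epsilon]^3$, with $p_i=wf'(v_i)$,
\begin{equation}\label{cube}
\begin{gathered}
A=(v_1+w^2,\ v_2+w^2,\ p_1+p_2),\qquad F_1=(0,p_2,f(v_2)),\qquad F_2=(p_1,0,f(v_1)),\\
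\eta=\tfrac12\textstyle\sum_{i=1}^2\big(f(v_i)-A^i\big)+2w^2(1+v_1+v_2),\qquad q_1=v_2p_2,\qquad q_2=v_1p_1 .
\end{gathered}
\end{equation}
Hence $U=(\nabla\phi,0)$ is a stationary reference solution with $\partial_\mu q_\mu(U)=0$, provided that $|\nabla\phi|\le\epsilon$ and
\begin{equation}\label{stat}
\partial_2f(\partial_1\phi)+\partial_1f(\partial_2\phi)=0 .
\end{equation}

\subsection{A stationary solution at the critical exponent}
In this subsection and the next, $\beta=\beta_*$ and $\|\cdot\|$ is the supremum norm. We use the inequalities of Bernstein and Bohr for a trigonometric polynomial $h$. If its frequencies in $x_i$ are at most $N$ in modulus, then $\|\partial_ih\|\le N\|h\|$. If they are at least $N$ in modulus, then $\|\partial_i^{-1}h\|\le CN^{-1}\|h\|$.

Let $\varkappa=1+1/\sqrt2$. Then $2\beta\varkappa^2=1$ and $(1+\beta)\varkappa=2$. For large $\ell_0$ and $k\ge0$, define
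\[
\ell_k=\varkappa^k\ell_0,\qquad\lambda_k=\lceil e^{\ell_k}\ell_k^{-12}\rceil,\qquad\delta_k=\lambda_k^{-2\beta},\qquad n_k=\lceil2\ell_k\rceil,\qquad\mu_k=6n_k\lambda_k .
\]
Below, $o(\cdot)$ refers to $\ell_0\to\infty$, uniformly in $k$. Clearly $\mu_k=o(\lambda_{k+1})$ and $\delta_{k+1}=o(\delta_k)$. Moreover,
\begin{equation}\label{par}
\delta_{k+1}^{1/2}\frac{\mu_k}{\lambda_{k+1}}=o(\delta_{k+2}),\qquad\delta_{k+2}^2+4^{-n_k}=o(\delta_{k+3}),\qquad8^k\frac{\delta_{k+1}^{1/2}}{\mu_k}=o(\delta_{k+2}).
\end{equation}
In the first relation, the ratio of the two sides is at most
\[
C\ell_k\lambda_k\lambda_{k+1}^{-1-\beta}\lambda_{k+2}^{2\beta}\le C\ell_k^{1-12\beta}\le C/\ell_k ,
\]
because $1-(1+\beta)\varkappa+2\beta\varkappa^2=0$. For the other two, note that $8^k\le\ell_k^4$ and $\varkappa<2$. Up to powers of $\ell_k$, the numbers $\mu_k$, $\delta_{k+1}^{1/2}$, $\delta_{k+2}$, $\delta_{k+3}$ equal $e^{\ell_k}$, $e^{-\beta\varkappa\ell_k}$, $e^{-\ell_k}$, $e^{-\varkappa\ell_k}$, respectively.

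Let $i_k=1$ for even $k$ and $i_k=2$ for odd $k$. We construct real trigonometric polynomials $\phi_k,E_k^1,E_k^2$, of degree at most $3\lambda_k$ in each variable, such that
\begin{equation}\label{ind}
\begin{gathered}
\partial_2\big(f(\partial_1\phi_k)+E_k^1\big)+\partial_1\big(f(\partial_2\phi_k)+E_k^2\big)=0,\\
\|E_k^{i_k}\|\le\tfrac14\delta_{k+1},\qquad\|E_k^{3-i_k}\|\le\tfrac18\delta_{k+2},\qquad\|\nabla\phi_k\|\le C_0\textstyle\sum_{j=1}^k\delta_j^{1/2}\le1 .
\end{gathered}
\end{equation}
Start with $\phi_0=E_0^1=E_0^2=0$. The equation is symmetric in the two indices, so it suffices to describe a step with $i_k=1$. Abbreviate $\lambda=\lambda_{k+1}$, $\mu=\mu_k$ and $\delta=\delta_{k+1}$. Let $\mathsf T$ be the Taylor polynomial of $\sqrt{1+s}$ at $0$ of degree $n_k$, and set
\[
a=\sqrt{2\delta}\;\mathsf T(E_k^1/\delta),\qquad\theta_k=\lambda^{-1}a\sin(\lambda x_1+\mu x_2),\qquad\phi_{k+1}=\phi_k+\theta_k .
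\]
The amplitude $a$ has degree at most $\mu/2$ in each variable. It satisfies $\|a\|\le2\delta^{1/2}$ and $\|\frac12a^2-\delta-E_k^1\|\le C4^{-n_k}$. The frequencies of $\theta_k$ lie within $\mu/2$ of $\pm(\lambda,\mu)$ in each coordinate, and
\begin{equation}\label{theta}
\|\nabla\theta_k\|\le C_0\delta^{1/2},\qquad\|\partial_2\theta_k\|\le C\delta^{1/2}\mu/\lambda,\qquad\|\nabla^2\theta_k\|\le C\delta^{1/2}\lambda ,
\end{equation}
with absolute constants. Define
\[
W=f(\partial_1\phi_{k+1})-f(\partial_1\phi_k)-\tfrac12a^2-\tfrac12\lambda^{-2}(\partial_1a)^2 .
\]
This is the sum of $f'(\partial_1\phi_k)\partial_1\theta_k$ and the part of $(\partial_1\theta_k)^2$ that oscillates with the doubled phase. So $\|W\|\le C\delta^{1/2}$, the frequencies of $W$ in $x_1$ are at least $\lambda/2$ in modulus, and those in $x_2$ are at most $3\mu$. Consequently $W^*:=\partial_1^{-1}\partial_2W$ satisfies $\|W^*\|\le C\delta^{1/2}\mu/\lambda$. Put
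\begin{align*}
E_{k+1}^1&=E_k^1+\delta-\tfrac12a^2-\tfrac12\lambda^{-2}(\partial_1a)^2,\\
E_{k+1}^2&=E_k^2-W^*-f(\partial_2\phi_{k+1})+f(\partial_2\phi_k).
\end{align*}
The left side of the equation in \eqref{ind} changes by $\partial_2(W+\delta)-\partial_1W^*=0$. The new degrees are at most $2\lambda+\mu\le3\lambda$. By \eqref{par}, for large $\ell_0$,
\[
\|E_{k+1}^2\|\le\tfrac18\delta_{k+2}+C\delta^{1/2}\frac\mu\lambda\le\tfrac14\delta_{k+2},\qquad
\|E_{k+1}^1\|\le C4^{-n_k}+C\delta\frac{\mu^2}{\lambda^2}\le\tfrac18\delta_{k+3}.
\]
This closes the induction.

The limit $\phi=\sum_k\theta_k$ solves \eqref{stat}, and $\|\nabla\phi\|=o(1)$. The sequence $\lambda_k$ is lacunary, so \eqref{theta} gives
\[
|\nabla\phi(x+y)-\nabla\phi(x)|\le C\sum_k\lambda_k^{-\beta}\min\{1,\lambda_k|y|\}\le C|y|^\beta .
\]
Thus $U=(\nabla\phi,0)\in C^{\beta_*}$ has the properties stated in Theorem~\ref{t:sharp}(i).

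\subsection{A second measure-valued solution}
The second solution removes the waves $\theta_k$ one at a time, beginning with the finest. We first show which moments can be realized. Let $\mathfrak m$ be the uniform probability measure on $Y$.

\begin{lemma}\label{l:mom}
There are constants $c>0$ and $c'$ with the following property. Let $0<\sigma\le c$, and let $m,s,\pi,r\in\R^2$ satisfy
\[
|m_i|\le c,\qquad\sigma\le s_i-f(m_i)\le c,\qquad|\pi_i|+|r_i|\le c\sigma\qquad(i=1,2).
\]
Then there is a probability measure $\nu\ge c\sigma\mathfrak m$ on $Y$, depending weakly continuously on these data, such that
\begin{gather*}
\langle\nu,A^i\rangle=m_i,\qquad\langle\nu,p_i\rangle=\pi_i,\qquad\langle\nu,q_i\rangle=r_i,\qquad\langle\nu,f(v_i)\rangle=s_i-c'\sigma\qquad(i=1,2),\\
\langle\nu,\eta\rangle=\tfrac12(s_1+s_2-m_1-m_2).
\end{gather*}
\end{lemma}

\begin{proof}
The polynomials $p_1,p_2,q_1,q_2$ are linearly independent and odd in $w$. Let $h$ be the element of their span with $\langle\mathfrak m,hp_i\rangle=\pi_i$ and $\langle\mathfrak m,hq_i\rangle=r_i$. Put $\tau=c_1\sigma$, where $c_1$ is a small constant. If $c$ is much smaller than $c_1$, then $|h|\le\tau/2$ on $Y$. We seek
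\[
\nu=(\tau+h)\mathfrak m+(1-\tau)\nu^0,
\]
with $\nu^0$ a probability measure on $\{w=0\}$. The moments of $p_i$ and $q_i$ are then correct, and $h$ does not affect the moments of functions that are even in $w$.

Let $c'=c_1\langle\mathfrak m,2w^2(1+v_1+v_2)\rangle$. The conditions on $A^i$ and $f(v_i)$ prescribe $\langle\nu^0,v_i\rangle=m_i+O(\tau)$ and $\langle\nu^0,f(v_i)\rangle=s_i+O(\tau)$. For small $c_1$, the resulting variance of $v_i$ lies in $[\sigma/2,2c]$. Take for $\nu^0$ the product of the two symmetric two-point distributions with these means and variances. It is supported in $Y$ if $c$ is small. The formula for $\langle\nu,\eta\rangle$ follows from \eqref{cube}.
\end{proof}

Put $s_k^i=f(\partial_i\phi_k)+E_k^i+\frac12\sum_{j>k}\delta_j$. By \eqref{ind},
\begin{equation}\label{gap}
\partial_2s_k^1+\partial_1s_k^2=0,\qquad\tfrac14\delta_{k+1}\le s_k^i-f(\partial_i\phi_k)\le2\delta_{k+1}.
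\end{equation}
The construction also gives $(s_{k+1}^1+s_{k+1}^2)-(s_k^1+s_k^2)=W-W^*$, where $W$ and $W^*$ are those of step $k$.

Let $T=1$ and $J_k=(2^{-k-1},2^{-k})$. Choose a smooth function $\chi_k:J_k\to[0,1]$ that equals $1$ near the left endpoint and $0$ near the right endpoint, with $|\chi_k^{(j)}|\le C2^{jk}$ for $j\le3$. On $J_k\times\T^2$ define
\begin{gather*}
m=\nabla\phi_k+\chi_k\nabla\theta_k,\qquad\pi_1=-\chi_k'\,\partial_2^{-1}\partial_1\theta_k,\qquad\pi_2=-\chi_k'\,\partial_1^{-1}\partial_2\theta_k,\\
s_1=(1-\chi_k)s_k^1+\chi_ks_{k+1}^1-\partial_2^{-1}\partial_t(\pi_1+\pi_2),\qquad s_2=(1-\chi_k)s_k^2+\chi_ks_{k+1}^2,\\
r_{i_k}=-\tfrac12\partial_{i_k}^{-1}\partial_t(s_1+s_2-m_1-m_2),\qquad r_{3-i_k}=0 .
\end{gather*}
These are well defined. Indeed, the frequencies of $\theta_k$ are at least $\mu_k/2$ in modulus in both variables, and those of $W$ and $W^*$ are at least $\mu_k/2$ in the variable $x_{i_k}$. The pieces join to smooth fields on $(0,1)\times\T^2$, and
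\begin{equation}\label{lin}
\begin{gathered}
\partial_tm_1+\partial_2\pi_1=0,\qquad\partial_tm_2+\partial_1\pi_2=0,\qquad\partial_t(\pi_1+\pi_2)+\partial_2s_1+\partial_1s_2=0,\\
\tfrac12\partial_t(s_1+s_2-m_1-m_2)+\partial_1r_1+\partial_2r_2=0 .
\end{gathered}
\end{equation}
By Bohr's inequality and \eqref{par}, the fields $\pi$, $r$ and the last term of $s_1$ are bounded on $J_k$ by $C8^k\delta_{k+1}^{1/2}/\mu_k=o(\delta_{k+2})$. Since $f$ is convex and quadratic, \eqref{gap} and \eqref{theta} then give
\[
\tfrac18\delta_{k+2}\le s_i-f(m_i)\le C\delta_{k+1}\qquad\text{on }J_k\times\T^2 .
\]
For large $\ell_0$, Lemma~\ref{l:mom} applies at every point of $J_k\times\T^2$, with $\sigma=\delta_{k+2}/8$. It yields a Young measure $\nu$ on $Y$ which is nowhere a Dirac mass.

The term $c'\sigma$ does not depend on $x$. So \eqref{cube} and \eqref{lin} give $\partial_\mu\langle\nu,F_\mu\rangle=0$ and $\partial_\mu\langle\nu,q_\mu\rangle=0$. As $t\to0$ we have $m\to\nabla\phi$, $\pi\to0$ and $s_i\to f(\partial_i\phi)$, uniformly. Hence $\langle\nu,A\rangle\to A(U)$ and $\langle\nu,\eta\rangle\to\frac12|\nabla\phi|^2=\eta(U)$. Thus $\nu$ is a dissipative measure-valued solution with datum $\delta_U$, which proves Theorem~\ref{t:sharp}(i).

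\begin{remark}
Any sequence $u^k$ with values in $Y$ that generates $\nu$ satisfies $\partial_\mu F_\mu(u^k)\to0$ and $\partial_\mu q_\mu(u^k)\to0$ in distributions. So $\nu$ also belongs to the class considered in \cite{GKS}.
\end{remark}

\subsection{A second weak solution}
Let $d=7$. Keep $\psi_0,\psi_1,\psi_2$, and add nonzero potentials $\psi_3,\dots,\psi_7\in C_c^\infty(\operatorname{int}Y)$ with disjoint supports. Regard $U$ and $\nu$ as independent of $x_3,\dots,x_7$. They keep all the properties proved above.

Let $Z(u)\in\R^{4\times8}$ be the matrix with columns $Z_\mu=(F_\mu,q_\mu)(u)$. Put $\mathcal K=Z(Y)$. Let $\mathcal A$ be the affine hull of $\mathcal K$, and let $\mathcal O$ be the interior of $\operatorname{conv}\mathcal K$ relative to $\mathcal A$.

We claim that $\mathcal A$ is invariant under arbitrary translations of the columns $3,\dots,7$. Suppose that an affine function of $Z$ vanishes on $Y$. Near $\partial Y$ these columns vanish, and the other columns are polynomials on $Y$. So the part of the affine function that involves the other columns and the constant vanishes on all of $Y$. What remains gives, for each $\alpha\ge3$, a relation $(c+c_0u)\cdot\nabla\psi_\alpha=c_0\psi_\alpha$. Multiplying by $\psi_\alpha$ and integrating yields $c_0=0$, and then $c=0$. This proves the claim.

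The field $z^0=\langle\nu,Z\rangle$ is divergence free in $(t,x)$ and continuous on $\Omega=\bigcup_kJ_k\times\T^7$. It takes values in $\mathcal O$, because $\nu\ge c\sigma\mathfrak m$. Let $\mathcal S_0$ be the set of fields $z:\Omega\to\mathcal O$ such that $z-z^0$ is smooth, divergence free and compactly supported in $\Omega$. Let $\mathcal S$ be its weak closure in $L^2$, which is a compact metrizable space. We show that every $z\in\mathcal S_0$ is the weak limit of a sequence $z^N\in\mathcal S_0$ with
\begin{equation}\label{pert}
\liminf_{N\to\infty}\|z^N-z\|_{L^2}^2\ge c\int_\Omega\dist(z,\mathcal K)^2 .
\end{equation}

By Carath\'eodory's theorem, a point $\zeta\in\mathcal O$ is a convex combination of at most $33$ points of $\mathcal K$. One of them, $\zeta^1$, has weight at least $1/33$. Put $\bar z=(\zeta^1-\zeta)/66$. Then $\zeta\pm2\bar z\in\operatorname{conv}\mathcal K$, so the segment $[\zeta-\bar z,\zeta+\bar z]$ lies in $\mathcal O$. Also $|\bar z|\ge\dist(\zeta,\mathcal K)/66$.

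There is a unit vector $e\in\R^8$ with $e_0=e_1=e_2=0$ and $e_\mu\bar z_\mu=0$, since these are four equations for five unknowns. Let $\vartheta$ be a cutoff function with values in $[0,1]$, supported in a small ball. With $y=(t,x)$, put $\Phi=N^{-1}\vartheta\sin(Ne\cdot y)$ and
\[
\tilde z_\mu=\bar z_\mu\,(e_\iota\partial_\iota\Phi)-e_\mu\,(\bar z_\iota\partial_\iota\Phi),
\]
where $\iota$ is summed over $0,\dots,7$. This field is divergence free and equals $\bar z\,\vartheta\cos(Ne\cdot y)+O(1/N)$. By the claim, its values are parallel to $\mathcal A$. Adding such fields to $z$ on finitely many disjoint small balls, on each of which $z$ is almost constant, gives \eqref{pert}.

The identity map from $\mathcal S$ to $L^2$ with its norm topology is a pointwise limit of continuous maps, namely mollifications. By Baire's theorem, its points of continuity are dense. By \eqref{pert}, each of them takes values in $\mathcal K$ almost everywhere. So it equals $Z(u)$ for a measurable function $u$ with values in $Y$. Every $z\in\mathcal S$ satisfies $\int(z-z^0)_\mu\partial_\mu\varphi=0$ for all smooth $\varphi$ on $[0,1]\times\T^7$. Hence $u$ is a weak solution with datum $U$, and it satisfies the entropy equality up to $t=0$. Finally, $z^0\neq Z(U)$ because $m$ depends on time. Choosing $Z(u)$ weakly close to $z^0$ ensures $u\ne U$. This proves Theorem~\ref{t:sharp}(ii).

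\subsection{Two discontinuous solutions}
Let $d=1$ and $u=(v,w)$. Choose an even function $g\not\equiv0$ in $C_c^\infty(\{0<|v|<1\})$ with $\int_0^1g=0$. Choose $k\in C_c^\infty(\R)$ with $k(w)=w$ near $0$. With $\epsilon=\frac32\int_0^1g^2$, put
\[
\psi_0=\tfrac12(v^2+w^2)+g(v)k(w),\qquad\psi_1=\tfrac12\int_0^v\big(\epsilon(A^1)^2+(A^2)^2\big)(s,w)\,ds,
\]
where $A=\nabla\psi_0$. If $g$ is small in $C^2$, the requirements listed after \eqref{pot} are met. The first component of $F_1$ is a convex function of $A$, so $F_1^1(\xi|\bar\xi)\ge0$.

On $\{w=0\}$ we have $A=(v,g(v))$ and $\partial_wA=(g'(v),1)$. At the states $u_j=(j,0)$, $j\in\{-1,0,1\}$, we therefore find
\[
A=(j,0),\qquad F_1=(\tfrac\epsilon2j^2,0),\qquad\eta=\tfrac12j^2,\qquad q_1=j\Big(\tfrac\epsilon3-\tfrac12\int_0^1g^2\Big)=0 .
\]
The Riemann problem with left state $u_{-1}$ and right state $u_1$ thus has two entropy solutions. One is the stationary jump, which conserves entropy. The other has the intermediate state $u_0$ in $\{|x|<\epsilon t/2\}$, and each of its two jumps has entropy production $-\epsilon/4$. In both solutions $w=0$ and $\partial_xv\ge0$, so \eqref{osc} holds with $b=0$.

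To pass to the torus, take a smooth periodic datum equal to $u_{\pm1}$ for $|x\mp1|\le1/2$. For a short time it has a classical solution, which equals $u_{\pm1}$ near $x=\pm1$ by finite speed of propagation \cite{Majda}. In $\{|x|<1\}$, replace this solution by either of the two Riemann solutions. On the smooth part, \eqref{osc} holds with a constant $b$, by (H5). This proves Theorem~\ref{t:sharp}(iii).\qed

\begin{remark}
Theorem~\ref{t:sharp} shows that the threshold is optimal for the class of all systems in all dimensions. We do not know whether the exponent $3-2\sqrt2$ can be lowered when $d=1$, or whether part (ii) holds for $2\le d\le6$.
\end{remark}

\end{document}
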